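\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The constant in the Stein--Weiss maximal inequality]{The sharp order of the constant in the Stein--Weiss maximal inequality and a dimension-free $H^1$ estimate by Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P_t$ be the Poisson semigroup on $\R^d$ and let $\ff=(f,R_1f,\dots,R_df)$, where $R_j$ are the Riesz transforms. We prove that the best constant in the Stein--Weiss inequality
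$$\Big\|\sup_{t>0}|P_t\ff|\Big\|_{L^p}\leq C\|\ff\|_{L^p},\qquad 1\leq p<\infty,$$
is comparable, up to absolute factors, to $\log(1+\min\{d,p'\})$, where $p'=p/(p-1)$. The classical proof gives the order $\min\{d,p'\}$. If only $f$ and its first $n$ Riesz transforms are kept on the left-hand side, the exact order is $\log(1+\min\{n,p'\})$ in every dimension $d\geq n$. In particular, the Fefferman--Stein inequality
$$\Big\|\sup_{t>0}|P_tf|\Big\|_{L^1}\leq C\big(\|f\|_{L^1}+\|Rf\|_{L^1}\big)$$
holds with an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}
In what follows, $A\lesssim B$ means $A\leq CB$ with an \emph{absolute} constant $C$. We write $p'=p/(p-1)$, with $1'=\infty$, and $|\cdot|$ stands for the Euclidean norm of a vector or the Hilbert--Schmidt norm of a matrix. Points of the upper half-space are written as $(x,t)\in\R^d\times(0,\infty)$, and $\partial_0=\partial_t$. The operators $\nabla$, $\dv$, $\Delta$ act in all $d+1$ variables, while $\nabla_x$, $\dv_x$, $\Delta_x$ act in $x$ only. Scalar functions are real-valued.

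\subsection{Poisson integral and Riesz transforms}
Put $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$. The \emph{Poisson semigroup} and the \emph{Riesz transforms} are defined by
$$\widehat{P_tf}(\xi)=e^{-t|\xi|}\widehat f(\xi),\qquad \widehat{R_jf}(\xi)=-i\frac{\xi_j}{|\xi|}\widehat f(\xi),\quad 1\leq j\leq d.$$
The convolution kernel of $P_t$ is denoted by $P_t(x)$. We set
$$R_0f=f,\qquad Rf=(R_1f,\dots,R_df),\qquad \ff=(f,Rf).$$
For $1\leq p<\infty$, the \emph{Hardy space} $H^p(\R^d)$ consists of all $f\in L^p(\R^d)$ with $\ff\in L^p$. It coincides with $L^p(\R^d)$ when $p>1$.

\subsection{The maximal function of a conjugate system}
For $f\in H^p(\R^d)$, let $F=(F_0,\dots,F_d)$ be given by $F(x,t)=P_t\ff(x)$. This is a \emph{conjugate system} in the sense of Stein and Weiss \cite{SW}, that is,
\begin{equation}\label{CR}
\dv F=0,\qquad \partial_iF_j=\partial_jF_i,\quad 0\leq i,j\leq d.
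\end{equation}
For $1\leq n\leq d$, we consider the \emph{radial maximal function}
$$\MM_nf(x)=\sup_{t>0}\Big(\sum_{j=0}^nF_j(x,t)^2\Big)^{1/2},$$
and we denote by $C(p,n,d)$ the best constant in
\begin{equation}\label{best}
\|\MM_nf\|_{L^p}\leq C(p,n,d)\|\ff\|_{L^p},\qquad f\in H^p(\R^d).
\end{equation}
The case $n=d$ is the Stein--Weiss maximal inequality. At $p=1$ it is the step which leads from the Riesz transform description of $H^1$ to the maximal one, see \cite[Chapter VII]{St-SI} and \cite{FS}.

\subsection{Known norm estimates}
Stein and Weiss proved that $|F|^q$ is subharmonic for $q=(d-1)/d$, $d\geq2$. Applying the maximal theorem (Theorem \ref{thm-stein} below) to $|\ff|^q\in L^{p/q}$, one gets
\begin{equation}\label{classical}
C(p,n,d)\leq\Big(\frac{p}{p-q}\Big)^{1/q}\leq 2\min\{d,p'\}.
\end{equation}
The exponent $q$ cannot be lowered, as the gradient of the Newtonian kernel shows. Uchiyama \cite{Uch} found a proof of the Riesz transform characterization of $H^1$ which avoids subharmonicity, again with constants depending on $d$.

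The programme of freeing the basic inequalities of harmonic analysis from the dimension goes back to Stein \cite{St-83}, who obtained dimension-free $L^p$ bounds for $R$, $1<p<\infty$. In the same range of $p$, the maximal truncated Riesz transforms are controlled by the Riesz transforms uniformly in $d$; see \cite{KW}, \cite{KK} and the references in the latter paper. At the endpoint, Ouyang, Spector and Stockdale \cite{OSS} recently proved a dimension-free weak type $(1,1)$ bound for $R$.

Closest to our subject is the work of Mei \cite{Mei}. He obtained absolute constants in the duality between $H^1$, normed by the vertical Poisson $g$-function, and the Poisson semigroup BMO, as well as in a comparison of the $g$-function norm with the Poisson maximal norm. Dimension-free estimates for semigroup BMO were also given by Slavin and Zatitskii \cite{SZ}. These comparisons are between quantities defined by the semigroup alone. For the inequality (\ref{best}), which involves the Riesz transforms, we are not aware of any earlier bound of smaller order than (\ref{classical}).

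\subsection{Motivation}
Two questions arise from (\ref{classical}). Does the Riesz transform norm of $H^1(\R^d)$ dominate the maximal norm uniformly in $d$? And how fast does the Stein--Weiss constant really grow? We answer both of them.

Our argument is based on the quantity $A=t|\nabla\log|F||$. By (\ref{CR}), $|\nabla\log|F||$ agrees with $|\dv\nu|$, where $\nu=F/|F|$, up to an error of at most $|\nabla\nu|$. The classical proof amounts to the pointwise estimate $|\dv\nu|\leq\sqrt d\,|\nabla\nu|$, and this is where the dimension enters. We estimate instead the \emph{change} of the divergence between the heights $t$ and $2t$. This can be done with an absolute constant, by means of the well-known $L^2$ identity for the Gaussian divergence (see \cite[Section 1.3]{Nu}).

It follows that $A$ roughly doubles from one dyadic height to the next, up to errors which are summable over all heights. As a result, each range $M<A\leq2M$ contributes a bounded amount to the maximal function, and so does the whole range $A\leq1$. The whole range $A>\min\{n,p'\}^{1/2}$ contributes a bounded amount as well. The logarithm counts the dyadic ranges in between.

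\subsection{Main results}
\begin{theorem}\label{thm-upper}
There is an absolute constant $C$ such that for all $1\leq n\leq d$, $1\leq p<\infty$ and $f\in H^p(\R^d)$,
$$\|\MM_nf\|_{L^p}\leq C\log\big(1+\min\{n,p'\}\big)\|\ff\|_{L^p}.$$
\end{theorem}

This estimate has the correct order in all three parameters.

\begin{theorem}\label{thm-lower}
There is an absolute constant $c>0$ such that for all $1\leq n\leq d$ and $1\leq p<\infty$,
$$C(p,n,d)\geq c\log\big(1+\min\{n,p'\}\big).$$
\end{theorem}

The choice $n=d$ determines the order of the Stein--Weiss constant.

\begin{corollary}
Up to absolute factors, $C(1,d,d)$ equals $\log(1+d)$, and for $1<p<\infty$ the best dimension-free constant $\sup_dC(p,d,d)$ equals $\log(1+p')$.
\end{corollary}

The choice $n=1$, together with a permutation of the coordinates, gives a constant which depends neither on $d$ nor on $p$.

\begin{corollary}\label{cor-2}
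For $1\leq p<\infty$, $f\in H^p(\R^d)$ and $0\leq j\leq d$,
$$\Big\|\sup_{t>0}|P_tR_jf|\Big\|_{L^p}\lesssim\|f\|_{L^p}+\|Rf\|_{L^p}.$$
\end{corollary}

\begin{remark}\label{rem-1}
For $p=1$ and $j=0$, the two sides in Corollary \ref{cor-2} are equivalent norms on $H^1(\R^d)$ for each fixed $d$. The opposite inequality is not dimension-free: its constant is at least of order $\sqrt d$, see Appendix \ref{app-3}.
\end{remark}

Section \ref{sec-2} collects the tools. Theorems \ref{thm-upper} and \ref{thm-lower} are proved in Section \ref{sec-3}, and some auxiliary arguments are placed in the Appendix.

\section{Preliminaries}\label{sec-2}

\subsection{The Poisson kernel}
Let $\gamma_\sigma(x)=(2\pi\sigma)^{-d/2}e^{-|x|^2/(2\sigma)}$. The subordination formula can be written as
\begin{equation}\label{subord}
P_t(x)=\int_0^\infty\eta_t(q)\gamma_{1/q}(x)\dd q,\qquad \eta_t(q)=\frac{t}{\sqrt{2\pi q}}e^{-t^2q/2}.
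\end{equation}
Here $\eta_t$ is the density of $Z^2/t^2$, where $Z$ is a standard normal variable. Since $t\partial_t\eta_t=(1-t^2q)\eta_t$, we have
\begin{equation}\label{mono}
\partial_tP_t(x)\leq \frac{P_t(x)}{t},\qquad P_t(x)\leq\frac ts P_s(x)\quad\text{for } s\leq t,
\end{equation}
and
\begin{equation}\label{tilde}
\widetilde P_t(x):=\int_0^\infty q\,\eta_t(q)\gamma_{1/q}(x)\dd q=\frac{P_t(x)-t\partial_tP_t(x)}{t^2}.
\end{equation}
For every bounded measurable $\varphi$,
\begin{equation}\label{grad}
t^2|\nabla P_t\varphi|^2\leq3P_t(\varphi^2).
\end{equation}
Indeed, differentiation of (\ref{subord}) along a unit vector $e\in\R^d$ multiplies the integrand by $-q\,x\cdot e$, and differentiation in $t$ multiplies it by $(1-t^2q)/t$. With respect to $\eta_t(q)\gamma_{1/q}(x)\dd q\dd x$, these factors have second moments $t^{-2}$ and $2t^{-2}$. Thus (\ref{grad}) follows from the Cauchy--Schwarz inequality.

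The standard bounds
\begin{equation}\label{soft}
|\partial^\alpha_{x,t} P_t(x)|\leq C_{d,\alpha}t^{-|\alpha|}P_t(x)
\end{equation}
will serve only to justify differentiation under the integral sign and integration by parts. Their constants never enter our estimates.

\subsection{An inequality for the divergence}
\begin{lemma}\label{lem-div}
Let $h>0$, let $\varphi\geq0$ be a nonzero integrable function, and put $W=P_h\varphi$, $\widetilde W=\widetilde P_h*\varphi$. If $v\in C^1(\R^d;\R^d)$ is bounded together with its derivatives, then
$$\int(\dv_xv+v\cdot\nabla_x\log W)^2\,W\dd x\leq\int|\nabla_xv|^2W\dd x+\int|v|^2\widetilde W\dd x.$$
\end{lemma}

\begin{proof}
Let $T_{q,y}(x)=\dv_xv(x)-q(x-y)\cdot v(x)$. Two integrations by parts, first for smooth $v$ and then by mollification, give the Gaussian identity
$$\int T_{q,y}^2\,\gamma_{1/q}(x-y)\dd x=\int\Big(\sum_{i,j=1}^d\partial_iv_j\,\partial_jv_i+q|v|^2\Big)\gamma_{1/q}(x-y)\dd x.$$
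The double sum is at most $|\nabla_xv|^2$. By (\ref{subord}),
$$\dv_x(Wv)(x)=\iint T_{q,y}(x)\gamma_{1/q}(x-y)\eta_h(q)\varphi(y)\dd q\dd y.$$
Hence $(\dv_x(Wv))^2/W$ is at most the same integral with $T_{q,y}^2$ in place of $T_{q,y}$. It remains to integrate in $x$.
\end{proof}

\subsection{Maximal inequalities}
We use two classical theorems.

\begin{known}[{\cite{Rota}, \cite[Chapter IV]{St-Top}}]\label{thm-stein}
For $1<p<\infty$ and $\varphi\in L^p(\R^d)$, one has $\|\sup_{t>0}|P_t\varphi|\|_{L^p}\leq p'\|\varphi\|_{L^p}$.
\end{known}

\begin{known}[\cite{Davis}]\label{thm-davis}
For every finite martingale difference sequence $(d_i)$, one has $\mathbb E\max_j|\sum_{i\leq j}d_i|\lesssim\mathbb E(\sum_id_i^2)^{1/2}$.
\end{known}

The next lemma is deduced from Theorem \ref{thm-davis} in Appendix \ref{app-1}.

\begin{lemma}\label{lem-max}
Let $\lambda>0$ and $t_k=\lambda2^k$, and let $g_k\in W^{1,2}(\R^d)$, $k\in\mathbb Z$, be bounded and nonnegative. Then
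$$\Big\|\sup_kP_{t_k}(g_k^2)\Big\|_{L^1}\lesssim\sup_k\|g_k\|_{L^2}^2+\sum_k\|g_{k+1}^2-P_{t_k}(g_k^2)\|_{L^1}+\sum_kt_k^2\|\nabla_xg_k\|_{L^2}^2.$$
\end{lemma}

\section{Proofs of the main results}\label{sec-3}
In Subsections \ref{s-energy}--\ref{s-small} we fix $1\leq p\leq2$ and a nonzero $f\in H^p(\R^d)$. Let $Q$ be the projection of $\R^{d+1}$ onto the coordinates $0,\dots,n$. Put
$$V=|F|^p,\qquad N=\|\ff\|_{L^p}^p,\qquad N(t)=\int V(x,t)\dd x.$$
By Jensen's inequality, $V(\cdot,t+h)\leq P_hV(\cdot,t)$. In particular $N(t)$ is nonincreasing, and $N(t)\leq N$. Where $F\neq0$, define
$$\nu=\frac F{|F|},\qquad b=\nabla\log|F|,\qquad A(x,t)=t|b(x,t)|.$$
Where $F=0$, we put $b=0$, $A=0$, and let $\nu$ be a fixed unit vector. As $F(\cdot,t)$ is real analytic and not identically zero, its zero set is null for every $t>0$.

\subsection{Energy estimates and the choice of heights}\label{s-energy}
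For $k\in\mathbb Z$, let
$$c_k=N(2^{k-1})-N(2^{k+2}),\qquad\text{so that}\qquad\sum_kc_k\leq3N.$$
Fix $k$ and put $s=2^{k-1}$. The following objects depend on $k$, although the notation does not show it. For $t>s$, let
$$W(\cdot,t)=P_{t-s}V(\cdot,s),\qquad m=\frac{|F|^{p-1}F}{W}=\frac VW\,\nu,\qquad a=\nabla\log W,$$
and let $\widetilde W(\cdot,t)=\widetilde P_{t-s}*V(\cdot,s)$. Then $W$ is positive and harmonic, $|m|=V/W\leq1$, and
\begin{equation}\label{defect}
\int(1-|m|)W\dd x=\int(W-V)\dd x=N(s)-N(t)\leq c_k,\qquad s<t\leq2^{k+2}.
\end{equation}
By (\ref{soft}), for $t-s$ bounded away from zero, each derivative of $W$ is $O(W)$ and each derivative of $F$ is $O(W^{1/p})$. Thus, in such a region, $m$ is of class $C^1$ with bounded gradient, and $V^2/W$ is of class $C^2$ with first and second derivatives $O(W)$. Define
$$E(t)=\int\big(|\nabla m|^2+(p-1)|m|^2|b|^2\big)W\dd x.$$

For $2^k\leq t\leq2^{k+1}$ we compare the points $(x,t)$ and $(x+y,2t)$ under the measure
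$$\mathrm{d}\Pi_t=W(x,t)P_t(y)\dd x\dd y.$$
A superscript $+$ means evaluation at $(x+y,2t)$; without it, functions are evaluated at $(x,t)$. By the semigroup property,
\begin{equation}\label{marginal}
\int\varphi^+\dd\Pi_t=\int\varphi(x,2t)W(x,2t)\dd x.
\end{equation}
Put
$$z=m^+-m,\qquad\kappa=\sum_{j=1}^d\partial_jm_j,\qquad D=\kappa^+-\kappa+\sum_{j=1}^dz_ja_j.$$
The errors in our comparison are measured by
$$\delta=1-|m|+|z|,\qquad r=t|D|+5t\big(|\nabla m|+|\nabla m|^+\big),$$
and by
$$\alpha_k(t)=c_k+t^2E(t)+\int(\delta^2+r^2)\dd\Pi_t.$$

\begin{lemma}\label{lem-energy}
We have $\displaystyle\int_{2^k}^{2^{k+1}}\alpha_k(t)\frac{\mathrm{d}t}{t}\lesssim c_k$.
\end{lemma}

\begin{proof}
We start with $E$. Where $F\neq0$, harmonicity of $F$ gives $\Delta|F|=|F||\nabla\nu|^2$, and hence
$$\Delta V=pV|\nabla\nu|^2+p(p-1)V|b|^2.$$
Since $W$ is harmonic and
\begin{equation}\label{split}
|\nabla m|^2=\big|\nabla|m|\big|^2+|m|^2|\nabla\nu|^2,
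\end{equation}
we obtain
$$\Delta\frac{V^2}{W}=2W\big|\nabla|m|\big|^2+2|m|\Delta V\geq2\big(|\nabla m|^2+(p-1)|m|^2|b|^2\big)W.$$
Therefore the function
$$e(t)=\int(1-|m|^2)W\dd x=N(s)-\int\frac{V^2}{W}\dd x$$
satisfies $e''\leq-2E$. Being nonnegative and concave on $(s,\infty)$, it also satisfies $0\leq e'(t)\leq e(t)/(t-s)$. By (\ref{defect}), $e(2^k)\leq2c_k$. Consequently,
\begin{equation}\label{E-int}
\int_{2^k}^\infty E(t)\dd t\leq\tfrac12e'(2^k)\leq2^{1-k}c_k.
\end{equation}

Next we estimate $J(t)=\int|z|^2\dd\Pi_t$. By the convexity inequality of Appendix \ref{app-2},
$$V|\nu-\nu^+|^2\leq8\big(V-V^+-p|F^+|^{p-1}\nu^+\cdot(F-F^+)\big).$$
We integrate this against $P_t(y)\dd x\dd y$. The last term has integral zero, because $P_tF(\cdot,t)=F(\cdot,2t)$. Hence
$$\iint|\nu-\nu^+|^2\,VP_t(y)\dd x\dd y\leq8\big(N(t)-N(2t)\big)\leq8c_k.$$
By (\ref{defect}), replacing $V$ with $W$ here adds at most $4c_k$. Since
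$$|z|\leq(1-|m|)+(1-|m^+|)+|\nu-\nu^+|,$$
it follows from (\ref{defect}) and (\ref{marginal}) that
\begin{equation}\label{J}
J(t)\leq\int\delta^2\dd\Pi_t\lesssim c_k,\qquad2^k\leq t\leq2^{k+1}.
\end{equation}

It remains to treat $D$. For fixed $y$, apply Lemma \ref{lem-div} to the field $x\mapsto(z_1,\dots,z_d)$ with $h=t-s\in[t/2,t]$. Integration against $P_t(y)\dd y$ gives
\begin{equation}\label{D}
\int D^2\dd\Pi_t\leq2E(t)+2E(2t)+\widetilde J(t),\qquad\widetilde J(t)=\iint|z|^2\widetilde WP_t(y)\dd x\dd y.
\end{equation}
By (\ref{tilde}),
$$h\widetilde J(t)=\frac{J(t)}h-\iint|z|^2\,\partial_tW\,P_t(y)\dd x\dd y.$$
On the other hand,
$$J'(t)=\iint|z|^2\big(\partial_tW\,P_t(y)+W\partial_tP_t(y)\big)\dd x\dd y+2\int z\cdot\big(2(\partial_0m)^+-\partial_0m\big)\dd\Pi_t.$$
Adding these identities and using (\ref{mono}), we find
$$h\widetilde J(t)+J'(t)\leq\frac{3J(t)}t+2J(t)^{1/2}\big(2E(2t)^{1/2}+E(t)^{1/2}\big)\lesssim\frac{c_k}t+tE(t)+tE(2t).$$
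Now integrate over $[2^k,2^{k+1}]$. The integral of $-J'$ is at most $J(2^k)$, so (\ref{E-int}) and (\ref{J}) give $\int_{2^k}^{2^{k+1}}t\widetilde J(t)\dd t\lesssim c_k$. Together with (\ref{E-int})--(\ref{D}), this proves the lemma.
\end{proof}

By Lemma \ref{lem-energy}, $\int_1^2\sum_k\alpha_k(\lambda2^k)\dd\lambda/\lambda\lesssim N$. We can therefore fix $\lambda\in[1,2]$ such that
\begin{equation}\label{alpha}
\sum_k\alpha_k\lesssim N,\qquad\text{where}\quad t_k=\lambda2^k,\quad\alpha_k=\alpha_k(t_k).
\end{equation}
From now on, $t=t_k$ whenever $k$ is fixed. We write $V_k=V(\cdot,t_k)$ and $A_k=A(\cdot,t_k)$. Thus $A=A_k(x)$ and $A^+=A_{k+1}(x+y)$. Note that $V_k(x)P_t(y)\dd x\dd y\leq\mathrm{d}\Pi_t$, and that
\begin{equation}\label{step}
P_{t_k}V_k\geq V_{k+1},\qquad\int(P_{t_k}V_k-V_{k+1})\dd x\leq c_k\leq\alpha_k.
\end{equation}

\subsection{Consequences of the Cauchy--Riemann equations}
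The next lemma is the only place where we use more of (\ref{CR}) than the harmonicity of $F$.

\begin{lemma}\label{lem-double}
If $\delta\leq1/50$, then
\begin{equation}\label{double}
|A^+-2A|\leq\tfrac14A+3r.
\end{equation}
Moreover, at every point $(x,t)$,
\begin{equation}\label{component}
|QF|^pA\leq t|Q\nabla W|+7t|\nabla m|W.
\end{equation}
\end{lemma}

\begin{proof}
Where $F\neq0$ we have $\partial_iF_j=|F|(b_i\nu_j+\partial_i\nu_j)$. This matrix has trace zero, so $b\cdot\nu=-\dv\nu$. It is symmetric, so contraction with $\nu_j$ gives
$$b=-(\dv\nu)\nu+(\nu\cdot\nabla)\nu.$$
Further, $\kappa=|m|\dv\nu+\nu\cdot\nabla|m|-\partial_0m_0$ and $a=pb-\nabla\log|m|$. In view of (\ref{split}),
\begin{equation}\label{ab}
\big||m|b+\kappa\nu\big|\leq3|\nabla m|,\qquad|m|\,|a-pb|\leq|\nabla m|.
\end{equation}

Let $\delta\leq1/50$. Then $|m|$ and $|m^+|$ are at least $1-\delta$, so (\ref{ab}) holds at both points. It gives
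$$\big||m|A-t|\kappa|\big|\leq3t|\nabla m|,\qquad\big|\tfrac12|m^+|A^+-t|\kappa^+|\big|\leq3t|\nabla m|^+.$$
Since $|z|\leq|m|$ and $p\leq2$, it also gives
$$t|\kappa^+-\kappa|\leq t|D|+t|z||a|\leq t|D|+2|z|A+t|\nabla m|.$$
Altogether,
$$\big|\tfrac12A^+-A\big|\leq\tfrac12\delta A^++2\delta A+r.$$
Thus $0.49A^+\leq1.04A+r$ and $0.51A^+\geq0.96A-r$, which imply (\ref{double}).

Inequality (\ref{component}) is trivial where $F=0$. Elsewhere, (\ref{ab}) and $p\geq1$ yield
$$|Q\nu||m|A\leq t|\kappa||Q\nu|+3t|\nabla m|\leq t|m||Qb|+6t|\nabla m|\leq t|Qa|+7t|\nabla m|.$$
We multiply by $W$ and note that $|QF|^p=V|Q\nu|^p\leq|m|W|Q\nu|$.
\end{proof}

For fixed $k$, put
$$\varepsilon(x)=\Big(\int(\delta^2+r^2)P_t(y)\dd y\Big)^{1/2},\qquad\text{so that}\qquad\int\varepsilon^2W\dd x\leq\alpha_k.$$
Call a point $x$ \emph{regular} if $\varepsilon(x)\leq10^{-3}$, and call a pair $(x,y)$ \emph{tame} if $\delta\leq10^{-2}$ and $r\leq10^{-2}$. Chebyshev's inequality and (\ref{double}) give the following three facts.
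\begin{itemize}
\item[(a)] The points which are not regular have $W\dd x$-measure $\lesssim\alpha_k$. The pairs which are not tame have $\Pi_t$-measure $\lesssim\alpha_k$.
\item[(b)] If $x$ is regular, then $1-|m|\leq10^{-3}$ and $5t|\nabla m|\leq10^{-3}$ at $(x,t)$, and the set of $y$ for which $(x,y)$ is tame has $P_t(y)\dd y$-measure at least $0.99$.
\item[(c)] If $(x,y)$ is tame, then $|A^+-2A|\leq A/4+0.03$.
\end{itemize}

\subsection{A packing estimate}
\begin{lemma}\label{lem-pack}
For every $M\geq1$,
\begin{equation}\label{pack}
\sum_k\int_{\{A_k\leq M\}}A_k^2V_k\dd x\lesssim M^2N.
\end{equation}
Consequently,
\begin{equation}\label{pack-2}
\sum_k\int_{\{1<A_k\leq M\}}V_k\dd x\lesssim N\log(2M),\qquad\sum_k\int_{\{A_k>M\}}\frac{V_k}{A_k}\dd x\lesssim\frac NM.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(u)=\min\{u,2M\}^2$. We claim that, with an absolute constant $C$,
\begin{equation}\label{Phi}
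A^2\one_{\{A\leq M\}}+\Phi(A)\leq\Phi(A^+)+CM^2(\delta^2+r^2).
\end{equation}
The left-hand side is at most $\min\{5M^2,2A^2\}$. This settles the cases $\delta>1/50$ and $A\leq12r$. In the remaining case, (\ref{double}) gives $A^+\geq3A/2$. Then $\Phi(A^+)\geq\Phi(A)$, and $\Phi(A^+)\geq9A^2/4$ if $A\leq M$. This proves (\ref{Phi}).

Integrate (\ref{Phi}) against $V_k(x)P_t(y)\dd x\dd y$. By (\ref{step}),
$$\int_{\{A_k\leq M\}}A_k^2V_k\dd x\leq\int\Phi(A_{k+1})V_{k+1}\dd x-\int\Phi(A_k)V_k\dd x+(C+4)M^2\alpha_k.$$
The integrals on the right lie in $[0,4M^2N]$ and telescope when we sum over $k$. So (\ref{pack}) follows from (\ref{alpha}).

In particular, $\sum_k\int_{\{M<A_k\leq2M\}}V_k\dd x\lesssim N$ for every $M\geq1$. Summation over dyadic ranges gives (\ref{pack-2}).
\end{proof}

\subsection{Large values of $A$}
\begin{lemma}\label{lem-large}
If $M=\min\{n,p'\}^{1/2}$, then
$$\sum_k\int_{\{A_k>M\}}|QF(x,t_k)|^p\dd x\lesssim N.$$
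\end{lemma}

\begin{proof}
By (a) and (\ref{alpha}), it suffices to integrate over the set $S_k$ of regular points at which $A_k>M$.

Suppose first that $M^2=p'$. On $S_k$ we have $(p-1)A^2\geq1$ and $|m|^2\geq1/2$. Hence
$$\int_{S_k}V_k\dd x\leq2(p-1)\int|m|^2A^2W\dd x\leq2t^2E(t)\leq2\alpha_k,$$
and we are done by (\ref{alpha}).

Suppose now that $M^2=n$. Fix $k$ and put
$$\omega=A_{k+1}^{-1/2}\one_{\{A_{k+1}>M\}},\qquad\theta=P_{t_k}\omega,\qquad\Omega_k=\int P_t(\omega^2)W\dd x.$$
By (\ref{marginal}) and (\ref{defect}),
$$\Omega_k\leq\int_{\{A_{k+1}>M\}}\frac{V_{k+1}}{A_{k+1}}\dd x+\frac{c_k}M,$$
so that (\ref{pack-2}) gives
\begin{equation}\label{Omega}
\sqrt n\sum_k\Omega_k\lesssim N.
\end{equation}
If $x\in S_k$ and $(x,y)$ is tame, then $M<A^+\leq3A$ by (c). Thus $\theta^2\geq1/(4A)$ on $S_k$ by (b). From (\ref{component}) and (b) we get
\begin{equation}\label{large-1}
\int_{S_k}|QF|^p\dd x\leq4\int\theta^2\big(W+t|Q\nabla W|\big)\dd x.
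\end{equation}
By Jensen's inequality, $\int\theta^2W\dd x\leq\Omega_k$. We estimate the vertical and the horizontal derivatives of $W$ separately.

For $\sigma\geq0$ we have
$$\int\theta^2W(x,t+\sigma)\dd x=\int P_\sigma(\theta^2)W(x,t)\dd x\geq\int(P_{t+\sigma}\omega)^2W(x,t)\dd x,$$
with equality at $\sigma=0$. Differentiating there and using (\ref{grad}), we obtain
$$t\int\theta^2\partial_tW\dd x\geq2t\int\theta\,(\partial_tP_t\omega)\,W\dd x\geq-4\Omega_k.$$
By (\ref{mono}) and $t-s\geq t/2$, we have $t\partial_tW\leq2W$, and so $t|\partial_tW|\leq4W-t\partial_tW$. Hence
\begin{equation}\label{large-2}
t\int\theta^2|\partial_tW|\dd x\leq8\Omega_k.
\end{equation}

By (\ref{tilde}), it follows that $t^2\int\theta^2\widetilde W\dd x\lesssim\Omega_k$. Also $t^2\int|\nabla_x\theta|^2W\dd x\leq3\Omega_k$ by (\ref{grad}). Lemma \ref{lem-div}, applied to $\theta$ times the $j$th coordinate vector of $\R^d$, now gives
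$$t^2\int(\partial_j\theta+\theta a_j)^2W\dd x\lesssim\Omega_k,\qquad\text{and hence}\qquad t^2\int\theta^2a_j^2W\dd x\lesssim\Omega_k.$$
We sum over $1\leq j\leq n$ and use the Cauchy--Schwarz inequality to get
\begin{equation}\label{large-3}
t\int\theta^2\Big(\sum_{j=1}^n(\partial_jW)^2\Big)^{1/2}\dd x\lesssim\sqrt n\,\Omega_k.
\end{equation}
The lemma follows from (\ref{Omega})--(\ref{large-3}).
\end{proof}

\subsection{Small values of $A$}\label{s-small}
Let $I_k=\one_{\{A_k\leq1\}}$.

\begin{lemma}\label{lem-small}
We have $\big\|\sup_kP_{t_k}(I_kV_k)\big\|_{L^1}\lesssim N$.
\end{lemma}

\begin{proof}
We replace $I_k$ by a Lipschitz cutoff and apply Lemma \ref{lem-max}. Put
$$\beta_k=\alpha_k+\int I_kA_k^2V_k\dd x.$$
Then $\sum_k\beta_k\lesssim N$ by (\ref{alpha}) and (\ref{pack}). Let $B_k$ be the set of points which are not regular or satisfy $1/4\leq A_k\leq1$. By (a),
\begin{equation}\label{Bk}
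\int_{B_k}V_k\dd x\lesssim\beta_k.
\end{equation}
By (c),
\begin{equation}\label{same}
I_{k+1}(x+y)=I_k(x)\qquad\text{if $x\notin B_k$ and $(x,y)$ is tame.}
\end{equation}
Using (\ref{step}), (\ref{Bk}), (\ref{same}) and (a), we obtain
\begin{equation}\label{small-1}
\begin{aligned}
&\|I_{k+1}V_{k+1}-P_t(I_kV_k)\|_{L^1}\\
&\qquad\leq c_k+\iint|I_{k+1}(x+y)-I_k(x)|V_k(x)P_t(y)\dd x\dd y\lesssim\beta_k.
\end{aligned}
\end{equation}

Let $\zeta$ be the continuous function which equals $0$ on $(-\infty,1/2]$, equals $1$ on $[3/4,\infty)$, and is linear in between. Define
$$\bar\delta(x)=\Big(\int\delta^2P_t(y)\dd y\Big)^{1/2},\qquad\chi=\zeta(P_tI_{k+1})\,\zeta(1-200\bar\delta),\qquad g_k=\chi V_k^{1/2}.$$
We have $1-|m|\leq\bar\delta\leq\varepsilon$. Since $|\nabla_x\delta|\leq2|\nabla m|+|\nabla m|^+$, Minkowski's inequality shows that $\bar\delta$ is Lipschitz and $t|\nabla_x\bar\delta|\leq\varepsilon$ almost everywhere. Together with (\ref{grad}), this gives $t|\nabla_x\chi|\lesssim1+\varepsilon$.

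If $x\notin B_k$, then $1-200\bar\delta(x)\geq0.8$, and $|P_tI_{k+1}(x)-I_k(x)|\leq0.01$ by (b) and (\ref{same}). So $\chi(x)=I_k(x)$, and $\chi$ is constant near $x$. Therefore, by (\ref{Bk}),
\begin{equation}\label{small-2}
\|g_k^2-I_kV_k\|_{L^1}\lesssim\beta_k,\qquad t^2\int|\nabla_x\chi|^2V_k\dd x\lesssim\int_{B_k}(1+\varepsilon^2)V_k\dd x\lesssim\beta_k.
\end{equation}

If $\chi(x)>0$, then $P_tI_{k+1}(x)>1/2$ and $\bar\delta(x)<1/400$. The set of $y$ with $A^+\leq1$ and $\delta\leq1/50$ then has $P_t(y)\dd y$-measure at least $1/2-1/64$. For such $y$, (\ref{double}) gives $A\leq A^++2r$. Hence
$$\chi(x)^2A_k(x)^2\lesssim\int\big((I_{k+1}A_{k+1}^2)(x+y)+r^2\big)P_t(y)\dd y.$$
Integrating against $V_k\dd x$ and using (\ref{step}), we find
\begin{equation}\label{small-3}
\int\chi^2A_k^2V_k\dd x\lesssim\beta_k+\beta_{k+1}.
\end{equation}

On the support of $\chi$ we have $|m|\geq1-1/400$, so $F(\cdot,t)$ does not vanish there. Thus $g_k$ is bounded and locally Lipschitz, and
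$$t|\nabla_xg_k|\leq\big(t|\nabla_x\chi|+\chi A_k\big)V_k^{1/2}.$$
From (\ref{small-1})--(\ref{small-3}) we conclude that
$$\|g_{k+1}^2-P_{t_k}(g_k^2)\|_{L^1}+t_k^2\|\nabla_xg_k\|_{L^2}^2\lesssim\beta_k+\beta_{k+1}.$$
As $\|g_k\|_{L^2}^2\leq N$, Lemma \ref{lem-max} gives $\|\sup_kP_{t_k}(g_k^2)\|_{L^1}\lesssim N$. Replacing $g_k^2$ with $I_kV_k$ changes this norm by at most $\sum_k\|g_k^2-I_kV_k\|_{L^1}\lesssim N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-upper}}
For $p>2$ it suffices to apply Theorem \ref{thm-stein} to $|\ff|$. Let $1\leq p\leq2$ and $M=\min\{n,p'\}^{1/2}$. Every $\tau>0$ belongs to some interval $[2t_k,4t_k]$. For such $\tau$, Jensen's inequality and (\ref{mono}) give
$$|QF(\cdot,\tau)|^p\leq P_{\tau-t_k}\big(|QF(\cdot,t_k)|^p\big)\leq3P_{t_k}\big(|QF(\cdot,t_k)|^p\big).$$
We split $\R^d$ according to the size of $A_k$. On the two sets where $A_k>1$, we bound the supremum over $k$ by the sum. This yields
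\begin{align*}
\tfrac13\|\MM_nf\|_{L^p}^p\leq{}&\Big\|\sup_kP_{t_k}(I_kV_k)\Big\|_{L^1}+\sum_k\int_{\{1<A_k\leq M\}}V_k\dd x\\
&+\sum_k\int_{\{A_k>M\}}|QF(x,t_k)|^p\dd x.
\end{align*}
By Lemmas \ref{lem-small}, \ref{lem-pack} and \ref{lem-large}, the right-hand side is $\lesssim N\log(2M)$. Since $\log2\leq\log(2M)\leq\log(1+M^2)$, the theorem follows by taking $p$th roots.
\qed

\subsection{Proof of Theorem \ref{thm-lower}}
Let $1\leq\ell\leq n$ be an integer, let $\gamma=\gamma_1$ be the standard Gaussian density on $\R^\ell$, and put
$$H(x')=\sup_{t>0}|\nabla_xP_t\gamma(x')|,\qquad x'\in\R^\ell,$$
where the Poisson semigroup is that of $\R^\ell$. We first show that
\begin{equation}\label{test}
\|H\|_{L^p(\R^\ell)}\lesssim C(p,n,d)\big(\|\gamma\|_{L^p}+\|\nabla_x\gamma\|_{L^p}+\|\Delta_x\gamma\|_{L^p}\big).
\end{equation}

Take a Schwartz function $\psi$ on $\R^{d-\ell}$ with $\|\psi\|_{L^p}=1$; this factor is omitted if $\ell=d$. For $\epsilon>0$, let
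$$U(x',x'')=\epsilon^{(d-\ell)/p}\gamma(x')\psi(\epsilon x''),\qquad f=(-\Delta_x)^{1/2}U.$$
Then $Rf=-\nabla_xU$. From
$$f=\frac1{2\sqrt\pi}\int_0^\infty\big(U-e^{\sigma\Delta_x}U\big)\sigma^{-3/2}\dd\sigma$$
we get $\|f\|_{L^p}\lesssim\|U\|_{L^p}+\|\Delta_xU\|_{L^p}$. So $f\in H^p(\R^d)$, and $\limsup_{\epsilon\to0}\|\ff\|_{L^p}$ is at most an absolute multiple of the sum of norms in (\ref{test}).

By (\ref{subord}), the marginal on $\R^\ell$ of the Poisson kernel of $\R^d$ is the Poisson kernel of $\R^\ell$. Hence, for $1\leq j\leq\ell$ and $t>0$, dominated convergence gives
$$\lim_{\epsilon\to0}\epsilon^{-(d-\ell)/p}P_tR_jf(x',x''/\epsilon)=-\psi(x'')\,\partial_jP_t\gamma(x').$$
By Fatou's lemma, $\liminf_{\epsilon\to0}\|\MM_nf\|_{L^p}\geq\|H\|_{L^p}$. This proves (\ref{test}).

With $\ell=1$ we have $H\geq|\gamma'|$, and (\ref{test}) gives $C(p,n,d)\gtrsim1$. We may therefore assume that $\min\{n,p'\}$ exceeds a large absolute constant. Let $\ell$ be its integer part. Then $p\leq2$. Since $\gamma^p\leq\gamma$, we have $\|\gamma\|_{L^p}\leq1$ and
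$$\|\nabla_x\gamma\|_{L^p}\leq\Big(\int|x|^2\gamma\dd x\Big)^{1/2}=\sqrt\ell,\qquad\|\Delta_x\gamma\|_{L^p}\leq\Big(\int(|x|^2-\ell)^2\gamma\dd x\Big)^{1/2}=\sqrt{2\ell}.$$
It remains to prove that $\|H\|_{L^p}\gtrsim\sqrt\ell\log\ell$.

By (\ref{subord}),
$$|\nabla_xP_t\gamma(x)|=\int_0^\infty\eta_t(q)\frac{|x|}{1+1/q}\,\gamma_{1+1/q}(x)\dd q.$$
For $6/\sqrt\ell\leq u\leq1/8$, consider the shell
$$\Sigma_u=\{x\in\R^\ell:1+u/2\leq|x|^2/\ell<1+4u\}.$$
Let $1+u\leq\sigma\leq1+2u$. Under $\gamma_\sigma$, the variable $|x|^2/\ell$ has mean $\sigma$ and variance $2\sigma^2/\ell\leq4/\ell$. By Chebyshev's inequality,
$$\int_{\Sigma_u}\gamma_\sigma\dd x\geq1-\frac{16}{u^2\ell}\geq\frac12.$$
For $t=\sqrt u$, the set $\{q:u\leq1/q\leq2u\}$ has $\eta_t$-measure $c_0=\mathbb P(1/2\leq Z^2\leq1)>0$. It follows that
$$\int_{\Sigma_u}H\dd x\geq\tfrac14c_0\sqrt\ell.$$
The shells with $u=8^{-j}$ are disjoint and lie in the ball $B=\{|x|^2\leq2\ell\}$. The number of admissible integers $j$ is $\gtrsim\log\ell$. Hence $\int_BH\dd x\gtrsim\sqrt\ell\log\ell$.

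Finally, $\int_B\gamma\dd x\leq1$ gives $|B|\leq(e\sqrt{2\pi})^\ell$. Since $\ell\leq p'$, H\"older's inequality yields $\int_BH\dd x\leq e\sqrt{2\pi}\,\|H\|_{L^p}$, and the theorem is proved.
\qed

\section{Appendix}\label{sec-4}

\subsection{Proof of Lemma \ref{lem-max}}\label{app-1}
Put
$$w_k=g_k^2,\qquad h_k=P_{t_k}w_k-w_{k+1},\qquad\tau_k=\|g_k\|_{L^2}^2-\|P_{t_k}g_k\|_{L^2}^2,$$
and let $\Gamma$ be the right-hand side of the asserted inequality. By monotone convergence, it suffices to estimate the maximum over a finite range $K\leq k\leq L$.

We first prove that
\begin{equation}\label{tau}
\sum_{K\leq k<L}\tau_k\lesssim\Gamma.
\end{equation}
Let $\rho_k=g_{k+1}-P_{t_k}g_k$. The function $P_{t_k}w_k-(P_{t_k}g_k)^2$ is nonnegative and has integral $\tau_k$. Since $(u-v)^2\leq|u^2-v^2|$ for $u,v\geq0$, we get
\begin{equation}\label{rho}
\|\rho_k\|_{L^2}^2\leq\|h_k\|_{L^1}+\tau_k.
\end{equation}
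Write $u=t_k|\xi|$. By Plancherel's theorem,
$$\tau_k=\int(1-e^{-2u})|\widehat g_k|^2\frac{\mathrm{d}\xi}{(2\pi)^d},\qquad\tau_{k+1}=\int(1-e^{-4u})|\widehat g_{k+1}|^2\frac{\mathrm{d}\xi}{(2\pi)^d}.$$
For $u>1/100$ we use $1-e^{-2u}\leq200u^2$. For $u\leq1/100$ we have
\begin{align*}
(1-e^{-2u})|\widehat g_k|^2&=(e^{2u}-1)|\widehat g_{k+1}-\widehat\rho_k|^2\leq(e^{2u}-1)\big(\tfrac54|\widehat g_{k+1}|^2+5|\widehat\rho_k|^2\big)\\
&\leq\tfrac23(1-e^{-4u})|\widehat g_{k+1}|^2+\tfrac18|\widehat\rho_k|^2.
\end{align*}
Thus
$$\tau_k\leq\tfrac23\tau_{k+1}+\tfrac18\big(\tau_k+\|h_k\|_{L^1}\big)+200t_k^2\|\nabla_xg_k\|_{L^2}^2.$$
We sum over $K\leq k<L$. As $\frac23+\frac18<1$ and $\tau_L\leq\|g_L\|_{L^2}^2$, this gives (\ref{tau}).

Next we pass to a Markov chain, as in Rota's proof of Theorem \ref{thm-stein}. Let $Y_k$, $K\leq k<L$, be independent random vectors with densities $P_{t_k}$. For $x\in\R^d$, put $X_L=x$ and $X_k=X_{k+1}+Y_k$. Write $\mathbf E=\int_{\R^d}\mathbb E(\cdot)\dd x$, so that $\mathbf E\varphi(X_k)=\int\varphi\dd x$. Define
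$$w^*=\max_{K\leq k\leq L}w_k(X_k),\qquad S=\sum_{K\leq k<L}\big(g_k(X_k)-g_{k+1}(X_{k+1})\big)^2.$$
The $k$th term of $\mathbf ES$ equals $\tau_k+\|\rho_k\|_{L^2}^2$. Hence $\mathbf ES\lesssim\Gamma$ by (\ref{tau}) and (\ref{rho}).

For fixed $x$, the variables
$$d_k=w_k(X_k)-w_{k+1}(X_{k+1})-h_k(X_{k+1}),\qquad k=L-1,\dots,K,$$
form a martingale difference sequence. Moreover,
$$\Big(\sum_kd_k^2\Big)^{1/2}\leq2(w^*S)^{1/2}+\sum_k|h_k(X_{k+1})|.$$
Applying Theorem \ref{thm-davis} and integrating in $x$, we obtain
$$\mathbf Ew^*\lesssim\|w_L\|_{L^1}+\sum_k\|h_k\|_{L^1}+(\mathbf Ew^*)^{1/2}(\mathbf ES)^{1/2}.$$
The quantity $\mathbf Ew^*$ is finite, because the range of $k$ is finite. Therefore $\mathbf Ew^*\lesssim\Gamma$.

Finally, take $X_K$ instead of $X_L$ as the variable of integration. Since $t_K+\dots+t_{k-1}=t_k-t_K$, we get
$$\mathbf Ew^*=\int\mathbb E\max_kw_k(x-Y_K-\dots-Y_{k-1})\dd x\geq\int\max_kP_{t_k-t_K}w_k\dd x,$$
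where $P_0$ is the identity. As $\max_kP_{t_k}w_k\leq P_{t_K}(\max_kP_{t_k-t_K}w_k)$, the lemma follows.
\qed

\subsection{A convexity inequality}\label{app-2}
Let $1\leq p\leq2$ and $u,v>0$, and let $\nu,\nu'$ be unit vectors. Then
$$\tfrac18u^p|\nu-\nu'|^2\leq u^p-v^p-pv^{p-1}\nu'\cdot(u\nu-v\nu').$$
Indeed, the right-hand side equals
$$\big(u^p-pv^{p-1}u+(p-1)v^p\big)+\tfrac p2v^{p-1}u|\nu-\nu'|^2,$$
and both summands are nonnegative. If $u^{p-1}\leq4v^{p-1}$, the second summand is at least the left-hand side. Otherwise the first summand is at least $u^p/2$, which suffices because $|\nu-\nu'|\leq2$.
\qed

\subsection{The example for Remark \ref{rem-1}}\label{app-3}
Let $f(x)=\partial_tP_t(x)|_{t=1}$. For $t\geq1$,
$$|\partial_t\eta_t(q)|=(2\pi q)^{-1/2}|1-t^2q|e^{-t^2q/2}\lesssim\eta_{1/2}(q).$$
Hence $\sup_{t>0}|P_tf(x)|\lesssim P_{1/2}(x)$, and the $L^1$ norm of this maximal function is $\lesssim1$. On the other hand, $Rf=\nabla_xP_1$, and (\ref{subord}) gives
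$$\|Rf\|_{L^1}=\int_0^\infty\sqrt q\,\eta_1(q)\dd q\int_{\R^d}|x|\gamma_1(x)\dd x\gtrsim\sqrt d.$$
\qed

\begin{thebibliography}{99}

\bibitem{Davis} B. Davis, \emph{On the integrability of the martingale square function}, Israel J. Math. \textbf{8} (1970), 187--190.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{KK} M. Kucharski and M. Kwa\'snicki, \emph{Shorter proof of dimension-free $L^p$ estimates for maximal Riesz transforms}, arXiv:2609.11537.

\bibitem{KW} M. Kucharski and B. Wr\'obel, \emph{A dimension-free estimate on $L^2$ for the maximal Riesz transform in terms of the Riesz transform}, arXiv:2105.10519.

\bibitem{Mei} T. Mei, \emph{Dimension-free $H^1$-BMO duality --- an endpoint of Stein's universal Littlewood--Paley theory}, arXiv:1204.5082 (revised version).

\bibitem{Nu} D. Nualart, \emph{The Malliavin calculus and related topics}, 2nd ed., Springer, Berlin, 2006.

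\bibitem{OSS} Y. Ouyang, D. Spector, and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\bibitem{Rota} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. \textbf{68} (1962), 95--102.

\bibitem{SZ} L. Slavin and P. Zatitskii, \emph{Dimension-free estimates for semigroup BMO and $A_p$}, arXiv:1908.02602.

\bibitem{St-SI} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{St-Top} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Ann. of Math. Studies 63, Princeton University Press, 1970.

\bibitem{St-83} E. M. Stein, \emph{Some results in harmonic analysis in $\R^n$, for $n\to\infty$}, Bull. Amer. Math. Soc. (N.S.) \textbf{9} (1983), 71--73.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{On the theory of harmonic functions of several variables. I. The theory of $H^p$-spaces}, Acta Math. \textbf{103} (1960), 25--62.

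\bibitem{Uch} A. Uchiyama, \emph{A constructive proof of the Fefferman--Stein decomposition of $\mathrm{BMO}(\R^n)$}, Acta Math. \textbf{148} (1982), 215--241.

\end{thebibliography}

\end{document}
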